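\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}

\title[Higher order isoperimetric inequalities]
{Higher order isoperimetric inequalities for surfaces in $\R^n$ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the higher order isoperimetric inequalities of Fan and Kwong, with their equality cases, at every order and in every codimension. After $m$ integrations by parts, the deficit of order $m$ becomes the integral of a single square, formed from the chords of the boundary curve. The argument uses no Fourier series, no completeness theorem and no form of Wirtinger's inequality. We also shorten the proof that the unit tangent of an equality curve factors into planar rotations.
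\end{abstract}
\maketitle

\section{Introduction}

Since the work of Hurwitz \cite{Hurwitz}, the isoperimetric inequality $L^2\ge4\pi A$ has been tied to Wirtinger's inequality for periodic functions. This link extends both to curved surfaces and to higher derivatives of the boundary.

For minimal surfaces, where the subject begins with Carleman \cite{Carleman}, Wirtinger's inequality underlies the theorems of Chakerian \cite{Chakerian} and of Li, Schoen and Yau \cite{LSY}. Kwong and Lee \cite{KL} found Wirtinger inequalities of every order, and Kwong applied them to general plane curves \cite{Kwong} and extended them to closed manifolds \cite{KwongP}. Recently Fan and Kwong \cite{FK} joined the two directions in a hierarchy of inequalities for arbitrary surfaces in $\R^n$. All of these higher order results are proved by expanding in eigenfunctions and invoking Parseval's identity.

The purpose of this note is to prove the main theorem of \cite{FK} by calculus alone. Let $M\subset\R^n$, $n\ge2$, be a smooth compact connected embedded surface of area $A$, bounded by a smooth simple closed curve $C$ of length $L=2\pi R$ with centroid at the origin. Let $x$ be the position vector, $H=\Delta_Mx$ the mean curvature vector, $\nu$ the outward unit conormal, $s$ the arclength on $C$, and $\kappa=d^2x/ds^2$. Following \cite{FK}, put
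\begin{align*}
\D&=\frac{L^2-4\pi A}{\pi}-\frac1R\int_C|x-R\nu|^2\,ds-2\int_Mx\cdot H\,dA,\\
\E_l&=R^{2l-3}\int_C\left|\left(\frac d{ds}\right)^{l-1}(x+R^2\kappa)\right|^2ds\qquad(l\ge1),
\end{align*}
and
\begin{equation}\label{eq:poly}
P_m(u)=\prod_{j=2}^m(u-j^2)=P_m(1)+(u-1)\sum_{l=1}^{m-1}s_{m,l}u^{l-1}.
\end{equation}
Thus $P_1=1$, and $P_m(1)=\prod_{j=2}^m(1-j)(1+j)=\frac{(-1)^{m-1}}2(m-1)!(m+1)!$.

\begin{theorem}[Fan--Kwong {\cite[Theorem 1.1]{FK}}]\label{thm:main}
For every integer $m\ge1$,
\begin{equation}\label{eq:main}
P_m(1)\D+\sum_{l=1}^{m-1}s_{m,l}\E_l\ge0.
\end{equation}
In particular $\D\ge0$. Equality holds in \eqref{eq:main} exactly when, with $t=s/R$,
\begin{equation}\label{eq:equality}
x(t)=\sum_{k=1}^m(C_k\cos kt+D_k\sin kt),\qquad C_k,D_k\in\R^n.
\end{equation}
\end{theorem}

The proof repeats one operation: \emph{divide by $\sin t$, then differentiate in $t$}. Calling this operation $K$, we show that
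\begin{equation}\label{eq:formula}
P_m(1)\D+\sum_{l=1}^{m-1}s_{m,l}\E_l
=\frac1{4\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}
\Bigl|\sin^mt\;K^m\bigl[x(a+t)-x(a-t)\bigr]\Bigr|^2\,dt\,da .
\end{equation}
For example, the first order case reads
\[
\D=\frac1{4\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}
\bigl|x'(a+t)+x'(a-t)-\bigl(x(a+t)-x(a-t)\bigr)\cot t\bigr|^2\,dt\,da .
\]

The simplification is the removal of Fourier analysis. The known proof consists of a short computation together with the completeness of the trigonometric system. The analytic difficulty lies in the second ingredient, which is in fact equivalent to the higher order Wirtinger inequalities (Remark~\ref{rem:parseval}). The present proof consists of a computation of about the same length, with no such theorem behind it. It uses only the product rule, integration by parts on $C$ and on $M$, and, for the equality case, the solution of a linear differential equation with constant coefficients.

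The ingredients have a history. Division by $\sin t$ is the classical elementary device for the first order Wirtinger inequality \cite[\S7.7]{HLP}. Its iteration is an instance of the factorization method of Darboux, Infeld--Hull and Crum \cite{IH,Crum}. In the variable $\cos t$, Lemma~\ref{lem:step} is the familiar rule for differentiating Chebyshev's equation. The resulting weighted integrals occur in the left-definite theory of the Jacobi operator \cite{EKLWY} and in higher order variance bounds \cite{Afendras}. For Wirtinger type inequalities involving averages over chords, see \cite{ACFGH}. The passage from $M$ to its boundary is that of \cite{Chakerian,FK}, and we write it in the operator notation of \cite{KwongP}. Our contribution is to apply the factorization to chords, which yields \eqref{eq:formula}. We have not found this formula in the literature.

Section~\ref{sec:prelim} proves the analytic identity, and Section~\ref{sec:ineq} deduces Theorem~\ref{thm:main}. Section~\ref{sec:loops}, which is not needed for that theorem, gives a short proof of the description of equality curves by rotations in \cite{FK}.

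\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All functions of $t$ below are smooth and $2\pi$-periodic, and a prime denotes $d/dt$. For $\R^n$-valued functions we write
\[
\langle f,g\rangle=\int_0^{2\pi}f\cdot g\,dt,\qquad \|f\|^2=\langle f,f\rangle,\qquad
\Lambda=-\frac{d^2}{dt^2},\qquad W_m=\prod_{j=1}^m(\Lambda-j^2).
\]
The operators $\Lambda$ and $W_m$ are symmetric and preserve the condition of zero mean.

An odd periodic function $w$ vanishes on $\pi\mathbb Z$, where $\sin t$ has simple zeros. Hence $w/\sin t$ extends to a smooth even function, and
\[
Kw=\left(\frac{w}{\sin t}\right)'
\]
is again smooth, periodic and odd. In particular, $K$ can be applied any number of times to the \emph{chords} of a function $f$, namely the odd functions
\[
f_a(t)=f(a+t)-f(a-t),\qquad a\in\R.
\]

\subsection{Higher order Wirtinger inequalities}

\begin{lemma}\label{lem:step}
If $w$ is odd and $j\ge1$, then
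\begin{equation}\label{eq:step}
\bigl(\sin^{2j}t\;K^jw\bigr)'=\sin^{2j-1}t\;K^{j-1}(w''+j^2w).
\end{equation}
\end{lemma}

\begin{proof}
For $j=1$ this says $(w'\sin t-w\cos t)'=(w''+w)\sin t$. Assume it for $j$ and write $K^jw=y\sin t$, so that $K^{j+1}w=y'$. Dividing \eqref{eq:step} by $\sin^{2j}t$ and differentiating gives
\[
K^j(w''+j^2w)=\bigl(y'\sin t+(2j+1)y\cos t\bigr)'
=y''\sin t+(2j+2)y'\cos t-(2j+1)K^jw .
\]
Move the last term to the left and multiply by $\sin^{2j+1}t$. The result is \eqref{eq:step} for $j+1$.
\end{proof}

\begin{proposition}\label{prop:wirtinger}
If $f$ and $g$ have zero mean and $m\ge1$, then
\begin{equation}\label{eq:identity}
4\pi\langle f,W_mg\rangle=\int_0^{2\pi}\bigl\langle K^mf_a,\ \sin^{2m}t\;K^mg_a\bigr\rangle\,da .
\end{equation}
Consequently $\langle f,W_mf\rangle\ge0$, with equality if and only if $W_mf=0$.
\end{proposition}

\begin{proof}
For odd $v$ and $w$, integration by parts and \eqref{eq:step} give
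\[
\bigl\langle K^jv,\ \sin^{2j}t\;K^jw\bigr\rangle
=\bigl\langle K^{j-1}v,\ \sin^{2j-2}t\;K^{j-1}(\Lambda-j^2)w\bigr\rangle .
\]
Using this for $j=m,\dots,1$ turns the integrand in \eqref{eq:identity} into $\langle f_a,W_mg_a\rangle=\langle f_a,h_a\rangle$, where $h=W_mg$. Now expand the product and shift $a$ by $\pm t$ in each term:
\[
\int_0^{2\pi}\langle f_a,h_a\rangle\,da
=\int_0^{2\pi}\!\!\int_0^{2\pi}\bigl(2f(a)-f(a+2t)-f(a-2t)\bigr)\cdot h(a)\,dt\,da
=4\pi\langle f,h\rangle ,
\]
because $f$ has zero mean. This proves \eqref{eq:identity}.

Taking $g=f$ gives $\langle f,W_mf\rangle\ge0$. If equality holds, then $K^mf_a=0$ for almost every $a$, and \eqref{eq:identity} with $g=W_mf$ gives $\|W_mf\|^2=0$. The converse is immediate.
\end{proof}

\section{Higher order isoperimetric inequalities}\label{sec:ineq}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the parameter $t=s/R$, the boundary curve $x(t)$ has zero mean, $|x'|=R$ and $x''=R^2\kappa$. On $M$ we have $\frac12\Delta_M|x|^2=2+x\cdot H$, so the divergence theorem yields
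\[
\int_Cx\cdot\nu\,ds=2A+\int_Mx\cdot H\,dA .
\]
When $|x-R\nu|^2$ is expanded in the definition of $\D$, the terms containing $A$, $\nu$ and $H$ therefore cancel. Since $L=2\pi R$ and $ds=R\,dt$, we obtain
\begin{align*}
\D&=RL-\frac1R\int_C|x|^2\,ds=\|x'\|^2-\|x\|^2=\langle x,(\Lambda-1)x\rangle,\\
\E_l&=\bigl\|(x+x'')^{(l-1)}\bigr\|^2=\langle x,(\Lambda-1)^2\Lambda^{l-1}x\rangle .
\end{align*}
By \eqref{eq:poly},
\[
P_m(1)\D+\sum_{l=1}^{m-1}s_{m,l}\E_l=\langle x,(\Lambda-1)P_m(\Lambda)x\rangle=\langle x,W_mx\rangle .
\]
Proposition~\ref{prop:wirtinger} now gives \eqref{eq:formula} and \eqref{eq:main}, with equality exactly when $W_mx=0$. This differential equation has the simple characteristic roots $\pm i,\dots,\pm mi$, so its solutions are the functions \eqref{eq:equality}.
\end{proof}

\begin{remark}\label{rem:parseval}
The papers \cite{KL,FK} deduce the inequalities $\langle f,W_mf\rangle\ge0$ from Parseval's identity. To see how much that citation contains, we note that the implication can be reversed.

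Let $f$ be orthogonal to the trigonometric polynomials of degree at most $m$. Variation of constants, applied to one factor of $W_m$ at a time, gives a periodic $g$ of zero mean with $W_mg=f$. Put $B=\Lambda-(m+1)^2$. Then $BW_m=\sum_kb_kB^k$ with all $b_k\ge0$, and
\[
\|f'\|^2-(m+1)^2\|f\|^2=\langle W_mg,BW_mg\rangle=\sum_kb_k\langle g,W_mB^kg\rangle\ge0 .
\]
Indeed, with $h=B^{\lfloor k/2\rfloor}g$, the $k$-th inner product is $\langle h,W_mh\rangle$ or $\langle h,W_{m+1}h\rangle$. Hence the $m$-th Fourier partial sum $S_mF$ of any smooth $F$ satisfies $\|F-S_mF\|\le\|F'\|/(m+1)$, and Parseval's identity follows.
\end{remark}

\section{Algebraic loops and higher order equality}\label{sec:loops}

Given an oriented two-plane $V\subset\R^n$, let $\mathcal R_V(t)$ rotate $V$ by the angle $-t$ and fix $V^\perp$. The next theorem and the idea of lowering the degree by one rotation at a time are from \cite[Section 5]{FK}; see also \cite{BC}. A complex coordinate on $V$ reduces that step to the vanishing of one scalar coefficient.

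\begin{theorem}[Fan--Kwong]
Equality holds in \eqref{eq:main} if and only if
\begin{equation}\label{eq:factor}
\frac{x'(t)}R=\mathcal R_{V_r}(t)\cdots\mathcal R_{V_1}(t)\tau_0
\end{equation}
for some $1\le r\le m$, oriented two-planes $V_1,\dots,V_r$ and unit vector $\tau_0$.
\end{theorem}

\begin{proof}
Let $T:\R\to\Sph^{n-1}$ be a trigonometric polynomial of degree $d\ge1$, with top term $p\cos dt+q\sin dt$. The terms of frequency $2d$ in $|T|^2=1$ show that $|p|=|q|>0$ and $p\perp q$. Orient the plane $V$ spanned by $p,q$, and identify it with $\C$, by means of the basis $(p/|p|,-q/|q|)$. Then $\mathcal R_V(t)$ acts on $V$ as multiplication by $e^{-it}$, and $T=(\zeta,\eta)\in\C\oplus V^\perp$ with
\[
\zeta=\sum_{k=-d}^{d-1}c_ke^{ikt},\qquad c_{-d}=|p|,\qquad \deg\eta\le d-1 .
\]
The coefficient of $e^{i(2d-1)t}$ in $|\zeta|^2+|\eta|^2=1$ is $|p|\,c_{d-1}$, so $c_{d-1}=0$. Thus $\mathcal R_V(t)^{-1}T=(e^{it}\zeta,\eta)$ has unit length and degree at most $d-1$.

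If equality holds in \eqref{eq:main}, then $T=x'/R$ has degree between $1$ and $m$ by Theorem~\ref{thm:main}. At most $m$ such steps reduce it to a constant unit vector, which gives \eqref{eq:factor}. Conversely, \eqref{eq:factor} makes $x'$ a trigonometric polynomial of degree at most $m$. Since $x$ is periodic with zero mean, it has the form \eqref{eq:equality}.
\end{proof}

\end{document}
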